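\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\B#1{\mathbf{#1}}
\def\F#1{\mathfrak{#1}}
\def\C#1{\mathcal{#1}}
\def\ol#1{\overline{\mathbf{#1}}}
\def\ba{\bm{\alpha}}
\def\bb{\bm{\beta}}
\def\bg{\bm{\gamma}}
\def\D{\,\mathrm{d}}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{Card}

\title{Forms representing forms: The sharp order of the number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ and $\psi$ be positive definite integral forms of degree $d$ in $s$ and $m$ variables. Brandes counted the identical representations of $\psi$ by $F$ asymptotically when $s-\dim\sing F\gg_d m^d\C E(\psi)$, where $\C E(\psi)$ is the eccentricity of $\psi$. We replace $m^d$ by $m^{d-1}$, and show for $d\ge4$ that the new condition is best possible in both $m$ and $\C E(\psi)$, up to a factor depending on $d$. After removing certain degenerate representations, we obtain the formula with no restriction on the eccentricity. This yields a local-global principle.
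\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Birch \cite{birch} counts the representations of an integer by a form $F\in\Z[x_1,\dots,x_s]$ of degree $d\ge2$ as soon as
\[
\kappa=s-\dim\sing F
\]
exceeds $2^d(d-1)$. Here $\sing F\subset\mathbb C^s$ is the zero set of $\nabla F$. In this paper the integer is replaced by a second form
\[
\psi(t_1,\dots,t_m)=\sum_{\B j\in J}n_{\B j}t_{j_1}\cdots t_{j_d}\in\Z[t_1,\dots,t_m],
\]
where $m\ge2$ and $J$ is the set of non-decreasing $d$-tuples in $\{1,\dots,m\}$. For positive definite $F$ and $\psi$, let $N(F;\psi)$ be the number of $\B x_1,\dots,\B x_m\in\Z^s$ satisfying the identity
\begin{equation}\label{rep}
F(\B x_1t_1+\dots+\B x_mt_m)=\psi(t_1,\dots,t_m).
\end{equation}
This is a system of $r$ equations, and each $\B x_i$ occurs in $\rho$ of them, where
\[
r=\binom{m+d-1}{d},\qquad \rho=\binom{m+d-2}{d-1}=\frac{rd}{m+d-1}.
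\]

Write $n_i=n_{i,\dots,i}$. Following Brandes \cite{def}, define the magnitude, the eccentricity and the normalisation of $\psi$ by
\[
\langle\psi\rangle=\prod_{i=1}^mn_i,\qquad \C E(\psi)=\max_i\frac{\log\langle\psi\rangle}{m\log n_i},\qquad \widetilde\psi(\B t)=\psi(n_1^{-1/d}t_1,\dots,n_m^{-1/d}t_m).
\]
Building on her paper \cite{FRF}, she proved an asymptotic formula for $N(F;\psi)$ under the condition
\begin{equation}\label{old}
\kappa>2^{d-1}\max\{2r(d-1),\ rd\,\C E(\psi)\},
\end{equation}
whose right hand side has order $m^d\C E(\psi)$ for fixed $d$. One would like to know whether the power of $m$ is correct, and whether the eccentricity has to appear at all. We answer both questions. For $E\ge1$ put
\[
K(E)=\binom{m+d-2}{d-1}\big((d-1)E+1\big).
\]

\begin{thm}\label{main}
Let $F$ be positive definite, let $E\ge1$, and suppose that
\begin{equation}\label{new}
s-\dim\sing F>2^{d+1}K(E).
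\end{equation}
Then there is a $\delta>0$ such that, uniformly for positive definite $\psi$ with $\C E(\psi)\le E$,
\[
N(F;\psi)=\langle\psi\rangle^{\frac{ms-rd}{md}}\chi_\infty(F;\psi)\prod_{p\ \mathrm{prime}}\chi_p(F;\psi)+O\Big(\langle\psi\rangle^{\frac{ms-rd}{md}-\delta}\Big).
\]
The product of the local densities converges absolutely and is bounded independently of $\psi$. Each density is positive if \eqref{rep} has a non-singular solution over $\mathbb R$ or $\Z_p$, respectively.
\end{thm}

The bound in \eqref{new} has order $m^{d-1}E$. With $E=\C E(\psi)$ it is at most $4d/(m+d-1)$ times that in \eqref{old}. For small $m$ the latter can be the better one, although for $n_1\asymp\dots\asymp n_m$ a variant given in \S4 improves on \eqref{old} for every $m\ge3$. The next result shows that $K(E)$ is the right quantity.

\begin{thm}\label{sharp}
Let $d\ge4$ be even, $E\ge1$ and $m\le s\le\frac56K(E)$. Let $F$ be a positive definite form of the shape $cx_1^d+G(x_2,\dots,x_s)$, for instance the non-singular form $x_1^d+\dots+x_s^d$. Then there are a $\delta>0$ and a sequence of positive definite forms $\psi$ with $\min_in_i\to\infty$ and $\C E(\psi)\to E$ for which
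\[
N(F;\psi)\gg\langle\psi\rangle^{\frac{ms-rd}{md}+\delta}.
\]
\end{thm}

Thus for $d\ge4$ the threshold lies between $\frac56K(E)$ and $2^{d+1}K(E)$, for all $m$ and $E$. The remaining factor comes from Weyl differencing, as in Birch's theorem, and we do not remove it. In particular, no number of variables depending only on $d$ and $m$ gives the asymptotic formula for all $\psi$.

This failure is caused by special representations. Given $\B x_1,\dots,\B x_m$ and a form $g\in\mathbb C[t_1,\dots,t_m]$ of degree $d-k$, consider the polar form
\[
F_g=g(\B x_1\cdot\nabla,\dots,\B x_m\cdot\nabla)F
\]
of degree $k$. We call $(\B x_1,\dots,\B x_m)$ \emph{non-degenerate} if $\sing F_g$ is empty or has codimension at least $k\kappa/d$ whenever $1\le k\le d$ and $g\ne0$. When $\kappa>d\rho$, the degenerate tuples lie in a proper subvariety (Lemma \ref{geom}). Let $N^*(F;\psi)$ count the non-degenerate solutions of \eqref{rep}.

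\begin{thm}\label{free}
Let $F$ be positive definite with $\kappa\ge4(2d)^{d+1}m^{d-1}r$. Then there is a $\delta>0$ such that, uniformly for all positive definite $\psi$,
\[
N^*(F;\psi)=\langle\psi\rangle^{\frac{ms-rd}{md}}\Big(\chi_\infty(F;\psi)\prod_{p\ \mathrm{prime}}\chi_p(F;\psi)+O\big((\min_in_i)^{-\delta}\big)\Big).
\]
\end{thm}

We do not know whether $\kappa\gg_dm^{d-1}$ would suffice here.

\begin{cor}\label{lgp}
Let $F$ be positive definite, with $\kappa$ sufficiently large in terms of $d$ and $m$. Let $\Omega$ be a compact set of real forms of degree $d$ in $m$ variables, each having a non-singular real representation by $F$. Suppose that $\psi$ is positive definite, that $\widetilde\psi\in\Omega$, that $F$ represents $\psi$ over every $\Z_p$, and that $\min_in_i$ is sufficiently large in terms of $F$ and $\Omega$. Then $F$ represents $\psi$ over $\Z$, and indeed $N^*(F;\psi)\asymp_{F,\Omega}\langle\psi\rangle^{(ms-rd)/(md)}$.
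\end{cor}

For $d=2$ much more is known. Asymptotic formulae are due to Raghavan \cite{rag} and to Dietmann and Harvey \cite{DH}. The local-global principle holds for $s\ge2m+3$ by work of Hsia, Kitaoka and Kneser \cite{HKK}, and for primitive representations in smaller codimension by \cite{EV,ELMW}. Corollary \ref{lgp} is an analogue of \cite{HKK} in higher degree. On the geometric side, Beheshti and Riedl \cite{BR} showed that the scheme of $(m-1)$-planes on a smooth hypersurface is irreducible of the expected dimension when $s\ge2\rho+m$. In contrast, the circle method arguments of \cite{FRF,def}, and recently of Mishra \cite{mishra} over function fields, need on the order of $m^d$ variables for linear spaces.

Those arguments estimate the $r$ frequencies one at a time. We arrange them in $\rho$ diagonals and treat a whole diagonal at once. For this we compare the exponential sum at two points, as in the repulsion principle of Rydin Myerson \cite{RM}. If the points agree on all higher diagonals, their difference is a triangular array, and the savings along its leading diagonal multiply. The ordering by diagonals is borrowed from Roth's rank-metric codes \cite{roth}, and the use of positivity is familiar from the theory of analytic rank \cite{lovett}. For Theorem \ref{free} we fix the short vectors, as Brandes \cite{lines} does for lines, and descend through the degrees in the manner of Browning and Heath-Brown \cite{BHB}.

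\section{Setup}

\textbf{Notation.} We write $\T=\mathbb R/\Z$ and $e(z)=e^{2\pi iz}$. For a vector or a linear form, $|\cdot|$ is the maximum norm and $\|\cdot\|$ is the distance to the integer lattice. Expectations are denoted by $\E$. Implied constants may depend on $F$, $m$, $E$ and the weight $w$ below, but never on $\psi$ or the $P_i$.

Put $\ol x=(\B x_1,\dots,\B x_m)$, and let $\Phi_{\B j}(\ol x)$ be the coefficient of $t_{j_1}\cdots t_{j_d}$ on the left of \eqref{rep}. Let $\Gamma$ be the integral symmetric $d$-linear form with $\Gamma(\B x,\dots,\B x)=d!F(\B x)$. Vectors indexed by $J$ are extended symmetrically to $\{1,\dots,m\}^d$, so that
\[
\F F(\ol x;\ba):=\sum_{\B j\in J}\alpha_{\B j}\Phi_{\B j}(\ol x)=\frac1{d!}\sum_{\B i\in\{1,\dots,m\}^d}\alpha_{\B i}\Gamma(\B x_{i_1},\dots,\B x_{i_d}).
\]
The local densities are
\begin{align*}
\chi_\infty(F;\psi)&=\lim_{\varepsilon\to0}(2\varepsilon)^{-r}\vol\{\ol x\in\mathbb R^{ms}:|\Phi_{\B j}(\ol x)-\tilde n_{\B j}|\le\varepsilon\ \ (\B j\in J)\},\\
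\chi_p(F;\psi)&=\lim_{l\to\infty}p^{l(r-ms)}\card\{\ol x\bmod p^l:\Phi_{\B j}(\ol x)\equiv n_{\B j}\bmod p^l\ \ (\B j\in J)\},
\end{align*}
where the $\tilde n_{\B j}$ are the coefficients of $\widetilde\psi$.

We use two standard facts. First, an affine variety of dimension $n$ and bounded degree has $O(L^n)$ integer points of size $O(L)$. Secondly, let $\Lambda$ be the symmetric $k$-linear form attached to a form $G$ of degree $k\ge2$. The cone $\Lambda(\B h_1,\dots,\B h_{k-1},\cdot)=0$ meets the subspace $\B h_1=\dots=\B h_{k-1}$ in $\sing G$, so its codimension is at least that of $\sing G$. In particular,
\[
\C V=\{(\B h_1,\dots,\B h_{d-1}):\Gamma(\B h_1,\dots,\B h_{d-1},\cdot)=0\}
\]
has codimension at least $\kappa$, and hence has $O(p^{(d-1)s-\kappa})$ points modulo a prime $p$.

Fix a smooth, compactly supported function $w\ge0$ on $\mathbb R^{ms}$, not identically zero. For $1\le P_1\le\dots\le P_m$ write
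\[
\Pi=P_1\cdots P_m,\qquad P_{\B j}=P_{j_1}\cdots P_{j_d},\qquad w_P(\ol x)=w(\B x_1/P_1,\dots,\B x_m/P_m),
\]
and note that $\prod_{\B j\in J}P_{\B j}=\Pi^{rd/m}$. Let $N_w$ be the sum of $w_P$ over the integer solutions of \eqref{rep}, and $N_w^*$ the sum over the non-degenerate ones. Define
\begin{gather*}
S(\B a/q)=q^{-ms}\sum_{\ol x\bmod q}e(\F F(\ol x;\B a/q)),\qquad v(\bg)=\int w(\ol x)e(\F F(\ol x;\bg))\D\ol x,\\
\F S=\sum_{\B a/q\in(\mathbb Q/\Z)^J}S(\B a/q)e(-\B a\cdot\B n/q),\qquad
\F J=\int_{\mathbb R^J}v(\bg)e\Big(-\sum_{\B j\in J}\frac{\gamma_{\B j}n_{\B j}}{P_{\B j}}\Big)\D\bg.
\end{gather*}
We shall prove the following statement, in which no definiteness is assumed.

\begin{thm}\label{box}
Let $F$ and $\psi$ be integral forms of degree $d\ge2$.
\begin{enumerate}
\item[(a)] If \eqref{new} holds and $\Pi\le P_1^{mE}$, then for some $\delta>0$ one has
\[
N_w=\Pi^{s-rd/m}\big(\F J\F S+O(P_1^{-\delta})\big).
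\]
\item[(b)] If $\kappa\ge4(2d)^{d+1}m^{d-1}r$, then the same formula holds for $N_w^*$, with no restriction on the $P_i$.
\end{enumerate}
In both cases $\F S$ and $\F J$ converge absolutely.
\end{thm}

To obtain Theorems \ref{main} and \ref{free}, order the variables so that $n_1\le\dots\le n_m$, and put $P_i=n_i^{1/d}$. Choose $w$ equal to $1$ on the compact set where $F(\B x_i)\le2$ for all $i$. Then $N_w=N(F;\psi)$ and $N^*_w=N^*(F;\psi)$, while $\C E(\psi)\le E$ means $\Pi\le P_1^{mE}$. The local factors are identified in \S4.

The lower bound needs only the pigeonhole principle.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $P_1$ be a large integer, and choose any $P_1\le\dots\le P_m$ with $\Pi=P_1^{mE}$. Let $\B e_i$ be the unit vectors and fix a small $\varepsilon>0$. Take $\B x_1=P_1\B e_1$. For $i\ge2$ let $\B x_i$ run over the integer vectors with first coordinate $0$ and $|\B x_i/P_i-\B e_i|\le\varepsilon$. This gives $\gg(\Pi/P_1)^{s-1}$ tuples. Each represents a form with $\psi(\B t)\asymp\sum_i(P_it_i)^d$, so that $n_i\asymp P_i^d$ and $\C E(\psi)\to E$.

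Each of these forms is $cP_1^dt_1^d$ plus a form in $t_2,\dots,t_m$ with coefficients $n_{\B j}\ll P_{\B j}$. Their number is therefore $\ll\prod_{j_1\ge2}P_{\B j}=(\Pi/P_1)^\rho$. Since $rd=\rho(m+d-1)$, one of them has
\[
N(F;\psi)\gg(\Pi/P_1)^{s-1-\rho}=\Pi^{s-rd/m}P_1^{K(E)-mE+1-s}.
\]
For $d\ge4$ we have $\rho\ge2m$, whence $mE\le K(E)/6$. The last exponent is thus at least $1$.
\end{proof}

\section{Weyl's inequality along diagonals}

Assume from now on that $\kappa>0$, and put
\[
T(\ba)=\Pi^{-s}\sum_{\ol x\in\Z^{ms}}w_P(\ol x)e(\F F(\ol x;\ba)).
\]
We begin with a form of Weyl differencing in which the shifts can be chosen freely. Let $U_1,\dots,U_k$ be independent random vectors, and let $U_a^0,U_a^1$ be independent copies of $U_a$. For any bounded function $\phi$, applying the Cauchy--Schwarz inequality $k$ times gives
\begin{equation}\label{cs}
|\E\,\phi(U_1+\dots+U_k)|^{2^k}\le\E\prod_{\omega\in\{0,1\}^k}\C C^{\omega_1+\dots+\omega_k}\phi(U_1^{\omega_1}+\dots+U_k^{\omega_k}),
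\end{equation}
where $\C C$ is complex conjugation. Observe also that the characteristic function of $U_a^0-U_a^1$ is non-negative.

\begin{lem}\label{weyl}
Let $U_1,\dots,U_d$ be independent random integer points of $\prod_i[0,P_i]^s$. Write $Y_a=U_a^0-U_a^1=(\B y_{a,1},\dots,\B y_{a,m})$ and
\[
\Upsilon(\bb)=\E\,e\Big(\sum_{\B i\in\{1,\dots,m\}^d}\beta_{\B i}\Gamma(\B y_{1,i_1},\dots,\B y_{d,i_d})\Big).
\]
Then $|T(\ba)|^{2^{d-1}}\ll\Upsilon(\ba)$ and $|T(\ba)T(\ba')|^{2^{d-1}}\ll\Upsilon(\ba-\ba')$.
\end{lem}

\begin{proof}
Let $g$ be a real polynomial of degree at most $d$ whose part of degree $d$ is $\F F(\cdot\,;\bb)$, and put $V=U_1+\dots+U_{d-1}+Y_d$. For fixed $Y_d$, apply \eqref{cs} to $e(g(V))$ with $k=d-1$. The resulting phase is that of $\Upsilon(\bb)$ plus terms independent of $Y_d$. Now average over $Y_d$, using H\"older's inequality. As $Y_d$ has non-negative characteristic function, the extra terms may be dropped, and we find $|\E\,e(g(V))|^{2^{d-1}}\le\Upsilon(\bb)$.

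In the sum $\sum w_P(\ol x)e(g(\ol x))$, replace $\ol x$ by $\ol x+V$ and average. Only $O(\Pi^s)$ values of $\ol x$ contribute. Fourier inversion of $w$ merely adds linear terms to $g$. Hence
\[
\Big|\Pi^{-s}\sum_{\ol x}w_P(\ol x)e(g(\ol x))\Big|^{2^{d-1}}\ll\Upsilon(\bb),
\]
uniformly for weights with bounded support and bounded derivatives. This contains the first claim. For the second, apply it to the inner sum in
\[
T(\ba)\overline{T(\ba')}=\Pi^{-2s}\sum_{\ol z}\sum_{\ol x}w_P(\ol x)w_P(\ol x+\ol z)\,e\big(\F F(\ol x;\ba)-\F F(\ol x+\ol z;\ba')\big).\qedhere
\]
\end{proof}

For a real symmetric $k$-linear form $\Lambda$ on $\mathbb R^s$, put
\[
\C N_\Lambda(H_1,\dots,H_{k-1};\eta)=\frac{\card\{\B h_a\in\Z^s,\ |\B h_a|<H_a:\|\Lambda(\B h_1,\dots,\B h_{k-1},\cdot)\|<\eta\}}{(H_1\cdots H_{k-1})^s}.
\]

\begin{lem}\label{shrink}
If $1\le L\le H_a\le1/\eta$ for all $a$, then
\[
\C N_\Lambda(H_1,\dots,H_{k-1};\eta)\ll\C N_\Lambda\Big(L,\dots,L;\frac{\eta L^{k-1}}{H_1\cdots H_{k-1}}\Big),
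\]
with a constant independent of $\Lambda$.
\end{lem}

\begin{proof}
For a symmetric real $s\times s$ matrix $M$ and $A>1$, let $U(Z)$ count the $\B h\in\Z^s$ with $|\B h|<AZ$ and $\|M\B h\|<Z/A$. Davenport's lemma \cite[Lemma 12.6]{dav} states that $U(Z)\ll(Z/Z')^sU(Z')$ for $0<Z'\le Z\le1$. Unless $H_1=L$, apply it to $\B h_1$ with $AZ=H_1$, $Z/A=\eta$ and $AZ'=L$. Then treat the other variables in turn.
\end{proof}

A \emph{difference vector of length $Q$} is the difference of two independent vectors, each uniformly distributed on $\Z^s\cap[0,Q)^s$. For independent difference vectors $\B h_a$ of integral lengths $Q_1\le\dots\le Q_d$, put
\[
B(\beta;Q_1,\dots,Q_d)=\E\,e(\beta\,\Gamma(\B h_1,\dots,\B h_d))\in[0,1].
\]
A difference vector of prime length $p$ is uniformly distributed modulo $p$. Hence
\begin{equation}\label{modp}
B(c/p;p,\dots,p)=p^{-(d-1)s}\card\C V(\mathbb F_p)\ll p^{-\kappa}\qquad(p\nmid c).
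\end{equation}
The next lemma is Birch's dichotomy in lopsided boxes; compare \cite[\S3]{def} and \cite[\S4]{mishra}.

\begin{lem}\label{one}
Let $1\le L\le Q_1$. Then either $B(\beta;Q_1,\dots,Q_d)\ll L^{-\kappa}$, or there is an integer $1\le q\ll L^{d-1}$ with $\|q\beta\|<L^{d-1}/(Q_1\cdots Q_d)$. If moreover $Q_d\ll Q_1^2$ and $\theta=(2d-1)/\kappa$, then
\[
\int_\T B(\beta;Q_1,\dots,Q_d)^\theta\D\beta\ll(Q_1\cdots Q_d)^{-1}.
\]
\end{lem}

\begin{proof}
The average over $\B h_d$ is $\ll\prod_{n=1}^s(1+Q_d\|\xi_n\|)^{-2}$, where $\bm\xi=\beta\Gamma(\B h_1,\dots,\B h_{d-1},\cdot)$. Divide $\T^s$ into half-open cubes of side $1/Q_d$. The suprema of this product over the cubes have a bounded sum. Fix $\B h_2,\dots,\B h_{d-1}$. If two vectors $\B h_1$ in the same orthant place $\bm\xi$ in the same cube, their difference has norm less than $Q_1$ and gives $\|\bm\xi\|<1/Q_d$. With Lemma \ref{shrink} it follows that
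\[
B\ll\C N_{\beta\Gamma}(Q_1,\dots,Q_{d-1};1/Q_d)\ll\C N_{\beta\Gamma}\big(L,\dots,L;L^{d-1}/(Q_1\cdots Q_d)\big).
\]
If all points counted on the right lie on $\C V$, then $B\ll L^{-\kappa}$. Otherwise a non-zero coefficient of $\Gamma(\B h_1,\dots,\B h_{d-1},\cdot)$ supplies $\pm q$.

The second alternative holds on a set of measure $\ll L^{2d-2}/(Q_1\cdots Q_d)$. Summing over dyadic $L\le Q_1$, we bound the integral by
\[
\ll Q_1^{-(2d-1)}+(Q_1\cdots Q_d)^{-1}\sum_LL^{-1}\ll(Q_1\cdots Q_d)^{-1}.\qedhere
\]
\end{proof}

Let $\F M(Q)$ be the set of $\ba\in\T^J$ such that for every $\B j\in J$ there is an integer $1\le q\le Q$ with $\|q\alpha_{\B j}\|\le Q/P_{\B j}$. In Lemma \ref{weyl}, let $Y_a$ vanish outside the component $j_a$, where it is a difference vector of length $\lfloor P_{j_a}\rfloor$. This gives
\begin{equation}\label{entry}
|T(\ba)|^{2^{d-1}}\ll B(\alpha_{\B j};\lfloor P_{j_1}\rfloor,\dots,\lfloor P_{j_d}\rfloor)\qquad(\B j\in J).
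\end{equation}
By Lemma \ref{one} there is therefore a $\sigma\in(0,1]$ with
\begin{equation}\label{minor}
T(\ba)\ll Q^{-\sigma}\qquad(1\le Q\le P_1,\ \ba\notin\F M(Q)).
\end{equation}

We now combine several frequencies. For $\B u\in\Z^d$ put
\[
D(\B u)=(u_d-u_1,\,u_{d-1}-u_1,\,\dots,\,u_2-u_1),
\]
and order these vectors lexicographically. The level sets of $D$ are the lines parallel to $(1,\dots,1)$, which we call \emph{diagonals}.

\begin{lem}\label{diag}
Let $\B h_{a,u}$ $(1\le a\le d,\ 1\le u\le m_a)$ be independent difference vectors. Let $(\gamma_{\B u})$ be an array in $\T$ of format $m_1\times\dots\times m_d$ which vanishes whenever $D(\B u)>D_0$. Then
\[
\E\,e\Big(\sum_{\B u}\gamma_{\B u}\Gamma(\B h_{1,u_1},\dots,\B h_{d,u_d})\Big)\le\prod_{D(\B u)=D_0}\E\,e\big(\gamma_{\B u}\Gamma(\B h_{1,u_1},\dots,\B h_{d,u_d})\big).
\]
\end{lem}

\begin{proof}
Suppose that, for some $a\ge2$ and some $c$, an array vanishes whenever $u_a-u_1>c$. We claim that deleting its entries with $u_a-u_1<c$ does not decrease the expectation.

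Fix all vectors except $\B z_u=\B h_{1,u}$ and $\B z'_v=\B h_{a,v+c}$. After adding zero vectors, we may let $u$ and $v$ run over the same finite interval, with largest element $n$. The phase is a sum of bilinear forms
\[
\sum_{v\le u}L_{u,v}(\B z_u,\B z'_v)=L_{n,n}(\B z_n,\B z'_n)+L'(\B z_n,\B z'_{<n})+L''(\B z_{<n},\B z'_{<n}).
\]
The average of $e(L_{n,n})$ over $\B z_n'$ and the average of $e(L'')$ over $\B z_{<n}$ are non-negative, and $L'$ involves none of these variables. The triangle inequality therefore bounds the expectation by $\E\,e(L_{n,n})\,\E\,e(L'')$. The claim follows by induction on the length of the interval.

Applying the claim for $a=d,d-1,\dots,2$ leaves only the diagonal $D(\B u)=D_0$. Its entries involve disjoint sets of vectors, so the expectation factorises.
\end{proof}

The following estimate is the main step towards Theorem \ref{main}.

\begin{lem}\label{level}
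Suppose that $\Pi\le P_1^{mE}$ and $0<\lambda\le1$. Then $\C A=\{\ba\in\T^J:|T(\ba)|\ge\lambda\}$ satisfies
\[
\vol\C A\ll\lambda^{-2^{d+1}K(E)/\kappa}\,\Pi^{-rd/m}.
\]
\end{lem}

\begin{proof}
We may assume that $P_1\ge2$. Put $\mu=\lambda^{2^d}$. By Lemma \ref{weyl}, every choice of shifts satisfies
\begin{equation}\label{repel}
\Upsilon(\ba-\ba')\gg\mu\qquad(\ba,\ba'\in\C A).
\end{equation}
Choose a prime $p$ with $P_1/2<p\le P_1$, and set
\[
\ell_i=\Big\lfloor\frac{\log P_i}{\log P_1}\Big\rfloor-1,\qquad Q_i=\lfloor P_ip^{-\ell_i}\rfloor,\qquad M=\ell_1+\dots+\ell_m.
\]
Then $0=\ell_1\le\dots\le\ell_m$, $M\le m(E-1)$ and $P_1\ll Q_i\ll P_1^2$. Write $\ell_{\B j}=\ell_{j_1}+\dots+\ell_{j_d}$, and let $\pi:\T^J\to\T^J$ multiply the coordinate $\B j$ by $p^{\ell_{\B j}}$. Then
\begin{equation}\label{split}
\vol\C A\le\vol\pi(\C A)\cdot\max_{\bb}\card\big(\C A\cap\pi^{-1}(\bb)\big)\cdot\prod_{\B j\in J}p^{-\ell_{\B j}}.
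\end{equation}

\emph{Step 1: the image.} Take $\B y_{a,i}=p^{\ell_i}\B h_{a,i}$, with independent difference vectors $\B h_{a,i}$ of length $Q_i$. Suppose that $\bb,\bb'\in\pi(\C A)$ agree at all $\B j\in J$ with $D(\B j)>D_0$. Sorting a tuple into non-decreasing order does not decrease $D$. So the symmetric array $\bb-\bb'$ satisfies the hypothesis of Lemma \ref{diag}, and \eqref{repel} gives
\[
\prod_{\B j\in J,\ D(\B j)=D_0}B(\beta_{\B j}-\beta'_{\B j};Q_{j_1},\dots,Q_{j_d})\gg\mu.
\]
Keep $\bb'$ fixed, and use Markov's inequality and Lemma \ref{one}. We see that, once the coordinates of $\bb\in\pi(\C A)$ on the higher diagonals are given, those on the diagonal $D_0$ lie in a set of measure
\[
\ll\mu^{-(2d-1)/\kappa}\prod_{\B j\in J,\ D(\B j)=D_0}(Q_{j_1}\cdots Q_{j_d})^{-1}.
\]
Every diagonal meeting $J$ contains exactly one $\B j\in J$ with $j_1=1$, so there are $\rho$ of them. Fubini's theorem, applied to the successive coordinate projections of the compact set $\pi(\C A)$, yields
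\begin{equation}\label{image}
\vol\pi(\C A)\ll\mu^{-(2d-1)\rho/\kappa}\prod_{\B j\in J}(Q_{j_1}\cdots Q_{j_d})^{-1}.
\end{equation}

\emph{Step 2: the fibres.} Translate a non-empty fibre $\C A\cap\pi^{-1}(\bb)$ to a subset $\C B$ of $\ker\pi$. Then \eqref{repel} holds for pairs of points of $\C B$. The coordinate $\B j$ of such a point has a unique expansion $\sum_{0\le k<\ell_{\B j}}c_{\B j,k}p^{-k-1}$ with digits $0\le c_{\B j,k}<p$. Write
\[
k=\ell_{j_1}+\dots+\ell_{j_{a-1}}+l,\qquad 0\le l<\ell_{j_a},
\]
and give the digit $c_{\B j,k}$ the label $(\B j,a,l)$. Enumerate the pairs $(i,l)$ with $0\le l<\ell_i$ from $1$ to $M$ by
\[
\nu_1(i,l)=\ell_1+\dots+\ell_i-l,\qquad\nu_a(i,l)=\ell_1+\dots+\ell_{i-1}+l+1\quad(a\ge2).
\]
For $\B i\in\{1,\dots,m\}^d$ and $0\le l<\ell_{i_a}$, let $\B u_a(\B i,l)$ be the tuple obtained from $\B i$ on replacing $i_a$ by $\nu_a(i_a,l)$. The \emph{key} of the digit $(\B j,a,l)$ is $(a,D(\B u_a(\B j,l)))$, and keys are ordered lexicographically. For fixed $\B j$, the key increases strictly with $k$. At most $m$ digits share a key.

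Suppose that two points of $\C B$ agree in all digits with key greater than $(a,D_0)$, and let $\bm\epsilon$ be their difference. With independent difference vectors $\B h_{b,u}$ of length $p$, take
\[
\B y_{b,i}=p^{\ell_i}\B h_{b,i}\ \ (b<a),\qquad\B y_{a,i}=\sum_{0\le l<\ell_i}p^l\B h_{a,\nu_a(i,l)},\qquad\B y_{b,i}=\B h_{b,i}\ \ (b>a).
\]
This is permissible since $p^{\ell_i+1}\le P_i$. Then $\Upsilon(\bm\epsilon)$ is the expectation in Lemma \ref{diag} for the array
\[
\gamma_{\B u_a(\B i,l)}=p^{\ell_{i_1}+\dots+\ell_{i_{a-1}}+l}\epsilon_{\B i}\in\T.
\]

We check the hypothesis of that lemma. Let $\B u=\B u_a(\B i,l)$ with $\gamma_{\B u}\ne0$, and let $\B j\in J$ be the rearrangement of $\B i$. The two points differ in some digit $c_{\B j,k}$ with
\[
k\ge\ell_{i_1}+\dots+\ell_{i_{a-1}}+l\ge\ell_{j_1}+\dots+\ell_{j_{a-1}}+l.
\]
The key of this digit is at most $(a,D_0)$. Hence its label is $(\B j,a,l')$ with $l'\ge l$, and $\B u'=\B u_a(\B j,l')$ has $D(\B u')\le D_0$. Now $j_1\le i_1$, and $(j_d,\dots,j_2)\ge(i_d,\dots,i_2)$ lexicographically. By the definition of $\nu_a$ and the inequality $l'\ge l$, it follows that $u_1'\le u_1$ and $(u'_d,\dots,u'_2)\ge(u_d,\dots,u_2)$. Thus $D(\B u)\le D(\B u')\le D_0$, as required.

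If the two points have values $c,c'$ at a digit $(\B j,a,l)$ of key $(a,D_0)$, then $\gamma_{\B u_a(\B j,l)}=(c-c')/p$, because all later digits of that coordinate agree. If they differ in $n$ digits of this key, then \eqref{repel}, Lemma \ref{diag} and \eqref{modp} give $p^{n}\ll\mu^{-1/\kappa}$. There are at most $2^mp^n$ ways to alter at most $n$ of these digits. So, given the digits of higher key of a point of $\C B$, there are $O(\mu^{-1/\kappa})$ possibilities for those of key $(a,D_0)$. If $R$ is the number of keys, we conclude that
\begin{equation}\label{fibre}
\card\C B\ll\mu^{-R/\kappa}.
\end{equation}

\emph{Step 3: the number of keys.} For $1\le\nu\le M$ define $i=i(\nu)$ by $\ell_1+\dots+\ell_{i-1}<\nu\le\ell_1+\dots+\ell_i$. Since the $\ell_i$ are non-decreasing, $i(\nu)-1\le i(\nu-1)\le i(\nu)$ for $\nu\ge2$. The digits correspond to the pairs $(a,\B u)$ with $\B u=(j_1,\dots,j_{a-1},\nu,j_{a+1},\dots,j_d)$ and
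\[
1\le j_1\le\dots\le j_{a-1}\le i(\nu)\le j_{a+1}\le\dots\le j_d\le m.
\]
Every key is attained by a digit $(a,\B u)$ for which $(a,\B u-(1,\dots,1))$ is not a digit. This forces one of the following:
\[
\text{(i) }a>1\text{ and }j_1=1;\qquad\text{(ii) }a<d\text{ and }j_{a+1}=i(\nu);\qquad\text{(iii) }\nu=1.
\]
For fixed $\nu$, the pairs $(a,\B u)$ correspond to the multisets of size $d-1$ on $m+1$ symbols, the symbol $i(\nu)$ being available in a left and a right copy. Each of (i) and (ii) asks for a prescribed symbol to occur, and so holds for $\binom{m+d-2}{d-2}=(d-1)\rho/m$ pairs. Neither holds for $\binom{m+d-3}{d-1}\le\rho$ pairs. Therefore
\[
R\le2M(d-1)\rho/m+\rho\le2(d-1)(E-1)\rho+\rho.
\]
Hence $(2d-1)\rho+R\le2K(E)$, and the lemma follows from \eqref{split}, \eqref{image} and \eqref{fibre}.
\end{proof}

\section{Implementation of the circle method}

Under the hypotheses of Theorem \ref{box}(a), the exponent $2^{d+1}K(E)/\kappa$ is less than $1$. Since $T\ll1$, summing Lemma \ref{level} over dyadic $\lambda$ gives
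\begin{equation}\label{mean}
\int_{\T^J}|T(\ba)|^\tau\D\ba\ll\Pi^{-rd/m}\qquad\text{for some fixed }\tau\in(0,1).
\end{equation}
In both parts of that theorem we have $\kappa>2^{d+1}K(1)$, so \eqref{mean} holds at least when the $P_i$ are equal.

\begin{lem}\label{circle}
Suppose that \eqref{mean} holds whenever $P_1=\dots=P_m$. Then $\F S$ and $\F J$ converge absolutely. Now let the $P_i$ be arbitrary, and let $T'=T+O(P_1^{-1})$ be a function which satisfies \eqref{mean} in place of $T$. Then for some $\delta>0$,
\[
\int_{\T^J}T'(\ba)e(-\ba\cdot\B n)\D\ba=\Pi^{-rd/m}\big(\F J\F S+O(P_1^{-\delta})\big).
\]
\end{lem}

\begin{proof}
Let $\alpha_{\B j}=a_{\B j}/q+\gamma_{\B j}/P_{\B j}$ with $(\B a,q)=1$ and $q\le P_1$. Splitting into residue classes and comparing sums with integrals gives
\begin{equation}\label{approx}
T(\ba)=S(\B a/q)v(\bg)+O\big(q(1+|\bg|)/P_1\big).
\end{equation}
Let $\F N(Q)\supset\F M(Q)$ be the union of the boxes given by $q\le Q^r$ and $|\bg|\le Q$.

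First let $P_1=\dots=P_m\to\infty$ with $Q$ fixed. The boxes are eventually disjoint, so we may integrate $|T|^\tau$ over them and use \eqref{mean} and \eqref{approx}. Letting $Q\to\infty$ afterwards, we obtain
\[
\sum_{\B a/q}\int_{\mathbb R^J}|S(\B a/q)v(\bg)|^\tau\D\bg<\infty.
\]
A fixed pair $(\B a/q,\bg)$ with $\max(q^{1/r},|\bg|)>Q$ eventually gives a point outside $\F N(Q)$. By \eqref{minor} and \eqref{approx} it satisfies $S(\B a/q)v(\bg)\ll Q^{-\sigma}$. Such pairs therefore contribute $O(Q^{-\sigma(1-\tau)})$ to $\sum\int|Sv|$. As $S(\B 0)=1$ and $v(\B 0)>0$, both $\F S$ and $\F J$ converge absolutely.

Now take general $P_i$. If $P_1$ is bounded, the formula follows from \eqref{mean} for $T'$. Otherwise put $Q=P_1^{1/(10r^2)}$, so that the boxes in $\F N(Q)$ are disjoint. By \eqref{minor} and \eqref{mean}, their complement contributes $O(Q^{-\sigma(1-\tau)}\Pi^{-rd/m})$. By \eqref{approx}, the boxes contribute
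\[
\Pi^{-rd/m}\big(\F J\F S+O(Q^{-\sigma(1-\tau)}+Q^{r^2+3r+1}P_1^{-1})\big).\qedhere
\]
\end{proof}

Taking $T'=T$ proves Theorem \ref{box}(a).

It remains to interpret the local factors. The Chinese remainder theorem factorises $\F S$ into the subsums over denominators $q=p^l$. Each subsum is the absolutely convergent Fourier series of the image of Haar measure under $\Phi=(\Phi_{\B j}):\Z_p^{ms}\to\Z_p^J$. It is therefore the continuous density of that measure, and equals $\chi_p(F;\psi)$. Moreover $\sum_p|\chi_p-1|$ has a convergent majorant independent of $\psi$. In the same way, $\F J$ is the value at $(n_{\B j}/P_{\B j})$ of the bounded continuous density of the image of $w(\ol x)\D\ol x$. With the choices made in \S2 it equals $\chi_\infty(F;\psi)$. At a non-singular solution $\Phi$ is a submersion, so near its value the image measure dominates a positive multiple of Haar measure, and the density is positive. This completes the proof of Theorem \ref{main}.

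\medskip
\noindent\emph{Remark.} When $P_m\ll P_1$ we may take all $\ell_i=0$ in the proof of Lemma \ref{level}, and any $\theta>2(d-1)/\kappa$ in Lemma \ref{one}. On a diagonal containing only one element of $J$, the bound \eqref{entry} replaces $\mu$ by $\mu^{1/2}$. Exactly $\binom{m+d-3}{d-1}$ diagonals contain more than one. Hence \eqref{mean}, and with it the asymptotic formula, holds in this case once
\[
\kappa>2^d(d-1)\Big(\rho+\binom{m+d-3}{d-1}\Big)=2^d(d-1)\Big(r-\binom{m+d-3}{d}\Big).
\]

\section{Non-degenerate representations}

Assume that $\kappa\ge4(2d)^{d+1}m^{d-1}r$, and put $\kappa'=\kappa/d-\rho$. Since $\rho\le m^{d-1}$, we have
\begin{equation}\label{kap}
\kappa'>6(2d)^dm^{d-1}r.
\end{equation}
Non-degeneracy of $(\B x_1,\dots,\B x_f)$ is defined as before, using forms $g$ in $t_1,\dots,t_f$. It is inherited by initial segments, and the empty tuple is non-degenerate. For $g$ of degree $d-k$, let $\Gamma_g$ be the symmetric $k$-linear form with $\Gamma_g(\B y,\dots,\B y)=k!F_g(\B y)$. It depends linearly on $g$, and for $g=t_{j_1}\cdots t_{j_{d-k}}$ it is $\Gamma(\B x_{j_1},\dots,\B x_{j_{d-k}},\cdot,\dots,\cdot)$.

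\begin{lem}\label{geom}
Let $0\le f<m$ and let $(\B x_1,\dots,\B x_f)$ be non-degenerate. Each of the following sets lies in a variety of bounded degree and codimension at least $\kappa'$:
\begin{enumerate}
\item[(a)] for $2\le k\le d$, the set of $(\B h_1,\dots,\B h_{k-1})$ such that $\Gamma_g(\B h_1,\dots,\B h_{k-1},\cdot)=0$ for some form $g\ne0$ of degree $d-k$ in $t_1,\dots,t_f$;
\item[(b)] the set of $\B x$ for which $(\B x_1,\dots,\B x_f,\B x)$ is degenerate.
\end{enumerate}
\end{lem}

\begin{proof}
These sets are fibres of fixed constructible sets, so their closures have bounded degree. For each $k$, the forms $g$ range over a space of dimension at most $\rho$. It thus suffices to show that a single $g$ contributes a set of codimension at least $\kappa/d$. In (a) this follows from the second standard fact in \S2.

In (b) only forms involving $t_{f+1}$ contribute. Let $g$ have degree $d-k$, and let $g_0t_{f+1}^l$ be its leading term in $t_{f+1}$, with $l\ge1$. Consider $W=\{(\B x,\B y):\nabla F_g(\B y)=0\}$. Its equations have degree at most $k+l-1$, and their parts of that degree define the cone
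\[
\Gamma_{g_0}(\underbrace{\B x,\dots,\B x}_{l},\underbrace{\B y,\dots,\B y}_{k-1},\cdot)=0.
\]
This cone meets $\B x=\B y$ in $\sing F_{g_0}$, so it has dimension at most $2s-(k+1)\kappa/d$. Intersecting with the hyperplane at infinity shows that $\dim W$ obeys the same bound. Hence the $\B x$ over which $W$ has a fibre of dimension greater than $s-k\kappa/d$ form a set of dimension at most $s-\kappa/d$.
\end{proof}

Let $T_f(\ba)$ be the sum $T(\ba)$ restricted to those $\ol x$ for which $(\B x_1,\dots,\B x_f)$ is non-degenerate. Applying Lemma \ref{geom}(b) at the first degenerate initial segment gives
\begin{equation}\label{trunc}
T_m(\ba)=T_f(\ba)+O(P_{f+1}^{-\kappa'})\qquad(0\le f<m).
\end{equation}
The advantage of $T_m$ is that it satisfies a Weyl inequality at every scale, including those beyond $P_1$.

\begin{lem}\label{allscales}
There is a constant $A$ such that, for all sufficiently large $L$, the inequality $|T_m(\ba)|\ge AL^{-\kappa'/2^{d-1}}$ implies $\ba\in\F M(L^{6d^dm^{d-1}})$.
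\end{lem}

\begin{proof}
Implied constants in this proof do not depend on $A$. Call $i$ \emph{short} if $P_i\le L$ and \emph{long} otherwise, and let $1,\dots,f$ be the short indices. If $\B j$ has only short entries, then $P_{\B j}\le L^d$ and the condition on $\alpha_{\B j}$ is trivial. So assume that $f<m$. By \eqref{trunc}, for large $A$ we can fix a non-degenerate tuple $\B x_1,\dots,\B x_f\ll L$ such that
\begin{equation}\label{inner}
\Theta:=(P_{f+1}\cdots P_m)^{-s}\Big|\sum_{\B x_{f+1},\dots,\B x_m}w_P(\ol x)e(\F F(\ol x;\ba))\Big|\gg AL^{-\kappa'/2^{d-1}}.
\end{equation}
Define $C_{d+1}=0$ and $C_k=d(C_{k+1}+3)$, so that $C_1\le6d^d$. The lemma follows from the case $k=1$ of the following claim, which we prove for $k=d,d-1,\dots,1$.

\smallskip
\emph{For every non-decreasing $k$-tuple $\B i$ of long indices there is an integer $1\le q\le L^{C_km^{d-k}}$ such that $\|q\alpha_{\B j}\|\le L^{C_km^{d-k}}/P_{\B j}$ for all $\B j\in J$ containing $\B i$ as a multiset.}
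\smallskip

Put $Z=L^{C_{k+1}m^{d-k}}$. Let $q_0$ be the product of the integers already found for the at most $m$ extensions of $\B i$ by one long index, with $q_0=1$ if $k=d$. Then $q_0\le Z$, and
\begin{equation}\label{known}
\|q_0\alpha_{\B j}\|\le Z/P_{\B j}
\end{equation}
whenever $\B j$ contains $\B i$ and has more than $k$ long entries. The other $\B j$ containing $\B i$ are the tuples $(\B j',\B i)$, where $\B j'$ runs over the set $J'$ of non-decreasing $(d-k)$-tuples of short indices. Note that $\card J'\le m^{d-k}$. Write $P=P_{i_k}$. If $J'$ is empty, then $q=q_0$ will do. The same holds if $P<ZL^2$, since then $P_{(\B j',\B i)}\le(ZL^2)^d$. Otherwise put
\[
\eta=ZL/P,\qquad H_a=\min(P_{i_a},1/\eta)\quad(1\le a<k),
\]
so that $H_a\ge L$ and $H_a\ge P_{i_a}/(ZL)$.

For $1\le a<k$, shift $\B x_{i_a}$ by a random integer vector in $[0,H_a)^s$, and apply H\"older's inequality and \eqref{cs}. This bounds $\Theta^{2^{k-1}}$ by a constant times an average, over difference vectors $\B h_a$ of length $H_a$, of sums normalised as in \eqref{inner}. In these sums the weight is a product of translates of $w_P$, and the phase has been differenced by $\B h_a$ in $\B x_{i_a}$ for each $a<k$. For $k=1$ this step is omitted.

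Fix all variables except $\B x=\B x_{i_k}$. The terms of the phase are of three kinds.
\begin{itemize}
\item Those for which $\B j$ does not contain $\B i$ are now independent of $\B x$.
\item Those with $\B j=(\B j',\B i)$ add up to $\Lambda(\B h_1,\dots,\B h_{k-1},\B x)$ plus a constant. Here $\Lambda=\sum_{\B j'\in J'}\alpha_{(\B j',\B i)}\Lambda_{\B j'}$, and $\Lambda_{\B j'}$ is the $k$-fold difference of $\Phi_{(\B j',\B i)}$. It has integer coefficients and is a fixed positive multiple of $\Gamma(\B x_{j'_1},\dots,\B x_{j'_{d-k}},\cdot,\dots,\cdot)$.
\item By \eqref{known}, the rest add up modulo $1$ to a function of $\B x\bmod q_0$ plus a polynomial in $\B x/P$ with coefficients $O(Z/q_0)$.
\end{itemize}
Absorb the last polynomial into the weight. Its derivatives of order $n$ in $\B x/P$ are then $O_n((Z/q_0)^n)$. Put $\bm\xi=q_0\Lambda(\B h_1,\dots,\B h_{k-1},\cdot)$. Poisson summation in each residue class modulo $q_0$ shows that the sum over $\B x$ is
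\[
\ll P^s\sum_{\B z\in\Z^s}\big(1+(P/Z)|\bm\xi-\B z|\big)^{-s-1}.
\]
This is $O(P^sL^{-s-1})$ unless $\|\bm\xi\|<\eta$. From \eqref{inner} and Lemma \ref{shrink} we infer, for $k\ge2$, that
\[
AL^{-\kappa'}\ll\C N_{q_0\Lambda}(H_1,\dots,H_{k-1};\eta)\ll\C N_{q_0\Lambda}(L,\dots,L;\eta'),
\]
where
\[
\eta'=\frac{\eta L^{k-1}}{H_1\cdots H_{k-1}}\le\frac{(ZL^2)^k}{P_{i_1}\cdots P_{i_k}}\le\frac{(ZL^2)^d}{P_{(\B j',\B i)}}\qquad(\B j'\in J').
\]
If $A$ is large, Lemma \ref{geom}(a) provides a point counted on the right at which the linear forms $\Lambda_{\B j'}(\B h_1,\dots,\B h_{k-1},\cdot)$ are linearly independent. For $k=1$ we obtain $\|q_0\Lambda\|<\eta=\eta'$ directly, and the independence is part of the definition of non-degeneracy.

In either case there is a non-singular integral square matrix $\C M$, with entries $O(L^{d-1})$, such that $\|q_0\C M\ba'\|<\eta'$, where $\ba'=(\alpha_{(\B j',\B i)})_{\B j'\in J'}$. Put $q=q_0|\det\C M|$ and multiply by the adjugate of $\C M$. For large $L$ we find
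\[
q/q_0\le L^{dm^{d-k}},\qquad\|q\ba'\|\le L^{dm^{d-k}}\eta'.
\]
Since $L^{dm^{d-k}}(ZL^2)^d\le L^{C_km^{d-k}}$, these bounds and \eqref{known} prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}(b)]
We have $\vol\F M(Q)\ll Q^{2r}\Pi^{-rd/m}$. So Lemma \ref{allscales} gives
\[
\vol\{\ba:|T_m(\ba)|\ge AL^{-\kappa'/2^{d-1}}\}\ll L^{12d^dm^{d-1}r}\,\Pi^{-rd/m}.
\]
By \eqref{kap} and dyadic summation, $T_m$ satisfies \eqref{mean}. Also $T_m=T+O(P_1^{-1})$ by \eqref{trunc}. Lemma \ref{circle} with $T'=T_m$ completes the proof, and Theorem \ref{free} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lgp}]
By Theorem \ref{free} it suffices to bound the product of the local densities from below. By \S4 we have $\chi_\infty\gg1$ for $\widetilde\psi\in\Omega$, and $\prod_{p>p_0}\chi_p\ge\frac12$ for some $p_0$ independent of $\psi$. Moreover $\chi_p$ is continuous on the compact set $\Phi(\Z_p^{ms})$. So it is enough to show that every form with a representation $\ol x$ over $\Z_p$ has a non-singular one.

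Let $\Sigma$ be the cone on which the Jacobian of $\Phi$ has rank less than $r$. At a point of $\Sigma$ the gradient of some $\F F(\cdot\,;\bb)$ with $\bb\ne\B 0$ vanishes. Its component in the direction $\B x_i$ is $F_g/(d-1)!$, where $g=\sum_{\B j\in\{1,\dots,m\}^{d-1}}\beta_{(i,\B j)}t_{j_1}\cdots t_{j_{d-1}}$. For some $i$ we have $g\ne0$, so the point is degenerate. By Lemma \ref{geom}(b), $\Sigma$ has codimension at least $\kappa'$. Choose a rational subspace $V$ of dimension $\lfloor\kappa'\rfloor$ whose complexification meets $\Sigma$ only in $\B 0$.

By the theorems of Brauer \cite{brauer} and of Davenport and Lewis \cite{DL}, any $dr$ forms of degrees between $1$ and $d$ over $\mathbb Q_p$ have a common non-trivial zero, once the number of variables exceeds a bound depending only on $d$ and $r$. Apply this on $V$ to the coefficients of $z,\dots,z^d$ in the polynomials $\Phi_{\B j}(\ol x+z\ol y)$. For large $\kappa$ we obtain $\ol y\notin\Sigma$ with $\Phi(\ol x+z\ol y)=\Phi(\ol x)$ for all $z$. Some $r\times r$ minor of the Jacobian is non-zero at $\ol y$, and its value at $\ol x+z\ol y$ is then a non-zero polynomial in $z$. Any sufficiently small $z\ne0$ gives a non-singular representation over $\Z_p$.
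\end{proof}

Real solubility alone cannot replace the hypothesis involving $\Omega$. Take $F=x_1^4+\dots+x_s^4$ with $s$ large, and
\[
\psi=n\big((t_1+\sqrt2t_2)^4+(t_1-\sqrt2t_2)^4\big).
\]
This form is represented over $\mathbb R$. The proof above shows that $\chi_p(F;0)>0$, so by continuity $\psi$ is represented over every $\Z_p$ when $n$ is a sufficiently divisible positive integer. However, an identity $\psi=\sum_i(a_it_1+b_it_2)^4$ forces $\sum_i(b_i^2-2a_i^2)^2=0$, which has no non-zero solution in integers.

\end{document}
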